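\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{cond}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spn}{\operatorname{span}}

\title{The far-field plasmonic spectrum distinguishes generic convex particles}
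\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the shape of a small particle is determined by the frequency dependence of its far field. To leading order, these data are a single $3\times3$ matrix function of the contrast, the first order polarization tensor. We prove that, on a residual set of smooth strictly convex bodies in $\R^3$, this function determines the body up to translation and point reflection. No symmetry, analyticity or closeness to a known shape is assumed, and no probe or higher multipole is used. If the quadrupole response is added, a generic body is determined among all bodies in an explicit open class, which contains every nearly spherical one. The proof rests on the fact that a fine ripple of the boundary couples the incident field to surface plasmons of high order. The polarization of the resulting resonances reveals the geometry at the place of the ripple.
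\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35P05, 31B10.}

\section{Introduction}

A particle much smaller than the wavelength scatters light like a point dipole. To leading order, a distant observer measures only one symmetric matrix, the first order polarization tensor $M(\lambda,D)$. Here $D$ is the particle and $\lambda$ is a contrast parameter. The full sequence of generalized polarization tensors (GPTs) determines $D$ \cite{AK}, but the higher order tensors of a small particle are very weak in the far field.

Ammari, Ruiz, Yu and Zhang \cite{ARYZ} proposed to make up for this loss by spectroscopy. They move a known plasmonic particle around a small planar object and recover finitely many GPTs, asymptotically, from the shifts of the resonances. Finer details require more positions of the probe. Behind their work lies a more basic question. The contrast of a dispersive particle varies with the frequency, so the observer has access to the whole function $\lambda\mapsto M(\lambda,D)$. Its poles are the visible plasmonic resonances and its residues are their strengths. Does this function already contain all the details of the shape?

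Such data have been used for classification in electro-sensing \cite{ABGW}, for shape design \cite{ACLZ}, and for identifying some algebraic shapes \cite{APRYZ}. The uniqueness theorems known to us are of two kinds. Those of the first kind concern special shapes. Ellipses and ellipsoids are recognized from their polarization tensors \cite{KM,Liu,GH}, and the ball from the eigenvalues of its Neumann--Poincar\'e (NP) operator \cite{Mi,CS}. Those of the second kind use infinitely many multipoles, either as GPTs or as boundary Cauchy data at several frequencies \cite{AK,AT}. Ammari and Colbrook \cite{AC} recently showed that the NP eigenvalues do not determine a planar domain up to M\"obius transformations, even if it is analytic and strictly convex. They also obtained positive results for restricted classes and for complete data. We know of no earlier uniqueness theorem for a dense class of shapes from finitely many multipoles.

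In this paper we prove such a theorem in three dimensions, using the dipole alone. There is a residual set of smooth convex bodies of positive curvature in which
$$
M(\cdot,D)=M(\cdot,D')\quad\Longleftrightarrow\quad D'=\pm D+b\ \text{ for some } b\in\R^3 .
$$
This is Theorem \ref{thm-main}. By analyticity, any band of frequencies suffices, even for a lossy material. In this statement both bodies are generic. In Theorem \ref{thm-quad}, which also uses the quadrupole response, $D'$ is arbitrary in an explicit open class.

The mechanism is that of a grating coupler. A small ripple on $\p D$ makes plasmons of the same wavelength visible, with a polarization fixed by the position and direction of the ripple. If uniqueness failed on a non-meager set, Baire's theorem would give a body every ripple of which is imitated by a second body. We show that the imitation is again a ripple, with the same resonant frequency and plane of polarization. This yields a local map between the two boundaries that preserves the symbol of the NP operator. Such a map must be a similarity.

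Several tools are borrowed. The symbol of the NP operator is taken from \cite{Mi,MR}, and the shape derivative of the transmission problem is as in \cite{Gr}. The linearization in Section \ref{sec-forward} is in the spirit of \cite{AM}. Weakly convergent sequences are treated as in the theory of defect measures \cite{Ge,Zw}. The proof of Proposition \ref{prop-control} uses Henry's method of rapidly oscillating perturbations \cite{He}. We work in the quasi-static model throughout, and we prove uniqueness only, without a stability estimate.

Section \ref{sec-prelim} fixes the notation. Section \ref{sec-forward} describes how the data depend on the shape and establishes some generic properties of the field. Section \ref{sec-inverse} states and proves the uniqueness theorems. Some open questions are listed at the end.

\section{Preliminaries}\label{sec-prelim}

\subsection{Layer potentials and the NP operator}

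Let $\Sp$ be the unit sphere of $\R^3$. Let $\X$ be the set of positive $\eta\in C^\infty(\Sp)$ with $\nabla^2\eta+\eta\,{\rm Id}>0$. The domains
$$
D=D_\eta=\{r\omega:\ \omega\in\Sp,\ 0\le r<1/\eta(\omega)\},\qquad \eta\in\X,
$$
are exactly the smooth bounded convex domains of positive curvature that contain the origin. The set $\X$ is open and convex in $C^\infty(\Sp)$. A property holds for \emph{generic} $\eta$ if it holds on a residual set, that is, on a countable intersection of dense open subsets of $\X$.

We identify $\Sigma=\p D$ with $\Sp$ through $X(\omega)=\omega/\eta(\omega)$, and write $\|\cdot\|_s$ for the norm of $H^s(\Sp)$. Objects attached to $\eta'$ or $\eta_n$ carry the same prime or index.

Let $\nu$ be the outward normal. Let $\mathcal S$ and $\mathcal D$ be the single and double layer potentials for the Green function $-1/(4\pi|x|)$. Denote limits from the outside and the inside by $+$ and $-$. The NP operator $\K$ and its adjoint satisfy
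$$
\mathcal D[\phi]|_\pm=(\mp\tfrac12+\K)[\phi],\qquad \p_\nu\mathcal S[\phi]|_\pm=(\pm\tfrac12+\K^*)[\phi].
$$
Put $\E\phi=\nabla\mathcal D[\phi]|_-$ and $\mathcal N=\nu\cdot\E$. Let $\Lambda_-$ and $\Lambda_+$ be the nonnegative interior and exterior Dirichlet-to-Neumann maps. Then
\begin{equation}\label{calderon}
\mathcal N=\Lambda_-(\tfrac12+\K),\qquad \Lambda_-\K=\K^*\Lambda_-,\qquad (\Lambda_--\Lambda_+)\mathcal S=2\K^* .
\end{equation}
All these operators are classical pseudodifferential operators. The principal symbols of $\Lambda_\pm$ and $\mathcal S$ are $|\xi|$ and $-1/(2|\xi|)$. That of $\K$ is \cite{Mi,MR}
\begin{equation}\label{symbol}
k(x,\xi)=\frac{\kappa_1\xi_2^2+\kappa_2\xi_1^2}{4|\xi|^3}>0,
\end{equation}
where $\kappa_1,\kappa_2$ are the principal curvatures and $\xi$ is written in a principal frame. Thus $\K$ is elliptic of order $-1$ and has index zero. If it is injective, it is an isomorphism $H^{r-1}\to H^r$ for all $r$, and we write $\A=\K^{-1}$.

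\subsection{Plasmonic resonance and polarization tensors}

Let $P=(P_1,\dots,P_q)$ be a vector of incident potentials. In the \emph{dipole case}, $q=3$ and $P(x)=x$. In the \emph{quadrupole case}, $q=8$ and we append a basis of the homogeneous harmonic polynomials of degree two. Statements apply to both cases unless one is specified. The data are the $q\times q$ matrices
$$
M_{ab}(\lambda,D)=\int_\Sigma P_b\,(\lambda-\K^*)^{-1}[\p_\nu P_a]\,d\sigma,\qquad
\lambda=\frac{\varepsilon_D+\varepsilon_m}{2(\varepsilon_D-\varepsilon_m)},
$$
where $\varepsilon_D$ and $\varepsilon_m$ are the permittivities of the particle and the background. For $q=3$ this is the first order polarization tensor.

If $\Sigma$ is $C^2$, then $\K$ is compact and self-adjoint on $H^{1/2}(\Sigma)/\R$ for the inner product $\int f\Lambda_-g\,d\sigma$; see \cite{KPS}. Let $\lambda_l$ be its eigenvalues, and let $c_l\in\R^q$ be the coefficients of $P$ in an orthonormal eigenbasis. Then
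\begin{equation}\label{spectral}
M(\lambda,D)=\sum_l\frac{c_l\otimes c_l}{\lambda-\lambda_l},\qquad \lim_{\lambda\to\infty}\lambda M_{11}(\lambda,D)=|D|.
\end{equation}
We write $\eta\sim\eta'$ if $M(\cdot,D_\eta)=M(\cdot,D_{\eta'})$. It suffices to have equality on a set with an accumulation point in $\C\setminus[-\frac12,\frac12]$. A band of frequencies in a Drude model with damping provides such a set.

\subsection{The field at the surface plasmon frequency}

The resonances accumulate at $\lambda=0$, where $\varepsilon_D=-\varepsilon_m$. Suppose that $\K$ is injective, and set
$$
\Phi=\A P,\qquad u^-=2(\mathcal D[\Phi]-P)\ \text{ in }D,\qquad u^+=2(P-\mathcal D[\Phi])\ \text{ in }\R^3\setminus\overline D .
$$
These $\R^q$-valued harmonic functions satisfy
\begin{equation}\label{transmission}
u^+=u^-=\Phi,\quad \p_\nu u^+=-\p_\nu u^-\ \text{ on }\Sigma,\qquad u^+-2P\to0\ \text{ at infinity}.
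\end{equation}
Let $J=\nabla u^-|_\Sigma=2(\E\Phi-\nabla P)$, a $q\times3$ matrix, and let $\psi=J\nu$. Let $Z$ be the three-dimensional manifold of cotangent rays of $\Sp$. For $z=(x,\xi)\in Z$ define
$$
\zeta=\nu(x)+i\xi/|\xi|\in\C^3,\qquad p(z)=J(x)\zeta\in\C^q,
$$
where $\xi$ is regarded as a vector tangent to $\Sigma$. Note that $\zeta\cdot\zeta=0$, and that replacing $\xi$ by $-\xi$ conjugates $p$.

\begin{definition}
Let $\U$ be the set of $\eta\in\X$ for which $\K$ is injective and $p$ has no zero. For $\eta\in\U$, let $[p]:Z\to\C\mathbb P^{q-1}$ be the induced map, and put
$$
\Pi(z)=\frac{\re\,(p\otimes\bar p)}{|p|^2},\qquad \mathcal C(\eta)=\text{the convex hull of }\Pi(Z).
$$
\end{definition}

The matrix $\Pi(z)$ is nonnegative and has trace one. It determines $[p(z)]$ up to conjugation.

Finally, let $\bb(f,g)=\int_\Sigma(\mathcal N\K f)\,g\,d\sigma$. By \eqref{calderon} this form is symmetric, and $\K$ is symmetric with respect to it. The operator $\mathcal N\K$ has order zero and positive principal symbol, so G\aa rding's inequality gives
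\begin{equation}\label{garding}
\bb(f,f)\ge c\|f\|_0^2-C\|f\|_{-1}^2 .
\end{equation}
For vector-valued arguments, $\bb$ denotes the matrix of all pairings. The moments
\begin{equation}\label{moments}
\mu_{i+j}(\eta):=\bb(\A^iP,\A^jP)=\sum_l(\tfrac12+\lambda_l)\lambda_l^{1-i-j}\,c_l\otimes c_l
\end{equation}
are determined by $M(\cdot,D)$, in view of \eqref{spectral}.

\subsection{Oscillating sequences}

Let $f_n$ be bounded in $L^2_{\rm loc}$. We say that $(x,\xi)$, with $\xi\ne0$, is outside $\WF(f_n)$ if $\chi(x,-in^{-1}\p)f_n\to0$ in $L^2$ for some $\chi\in C_c^\infty$ with $\chi(x,\xi)\neq0$. The semiclassical calculus \cite{Zw} gives the following facts.
\begin{itemize}
\item[(W1)] $\WF(f_n)$ is unchanged by adding a convergent sequence. It is not enlarged by an operator of order zero, or by a uniformly convergent continuous factor.
\item[(W2)] If $B$ is classical of order $r$ with principal symbol $b$, and $(n^{-r}B-c)f_n\to0$, then $\WF(f_n)\subset\{b=c\}$. A system of order zero with injective principal symbol preserves $\WF$.
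\item[(W3)] If submersions $x_n$ converge to a submersion $x$ in $C^l$, for a fixed large $l$, then $\WF(f_n\circ x_n)=\{(y,dx^*\xi):(x(y),\xi)\in\WF(f_n)\}$.
\end{itemize}
For (W3), write $x_n$ locally as a diffeomorphism followed by a fixed projection. The change of variables formula has an error $O(n^{-1})$, uniformly for diffeomorphisms converging in $C^l$.

A \emph{wave packet} at $(x_0,\xi_0)$ is $e_n(y)=n^{1/2}a(n^{1/2}y)e^{in\xi_0\cdot y}$, in coordinates centered at $x_0$, with $0\ne a\in C_c^\infty$. It satisfies $\WF(e_n)=\{(x_0,\xi_0)\}$ and
\begin{equation}\label{packet}
n^{-r}Be_n=b(x_0,\xi_0)e_n+o(1)\quad\text{in }L^2 .
\end{equation}

\section{The forward problem}\label{sec-forward}

\subsection{Dependence of the layer potentials on the shape}

The kernels of $\K$ and $\E$ make sense for complex $\eta$ close to a positive function, if the distance is read as $\rho(x,y)=(\sum_j(X_j(x)-X_j(y))^2)^{1/2}$.

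\begin{prop}\label{prop-tame}
There is an integer $s_1$ with the following property. For every integer $s\ge s_1$ and every $R>1$ there are $C,\epsilon>0$ such that
\begin{align}
\|\K\phi\|_s&\le C\big(\|\phi\|_{s-1}+\|\eta\|_s\|\phi\|_{s-3}\big),\label{tameK}\\
\|\E\phi\|_{s-1}&\le C\big(\|\phi\|_{s}+\|\eta\|_s\|\phi\|_{s-3}\big),\label{tameE}
\end{align}
whenever $\eta$ is within $\epsilon$, in complex $H^{s-3}$, of a real $\eta_0$ with $\eta_0\ge1/R$ and $\|\eta_0\|_{s-3}\le R$. The operators $\K:H^{r-1}\to H^r$, $0\le r\le s$, and $\E:H^r\to H^{r-1}$, $1\le r\le s$, depend holomorphically on $\eta\in H^s$ in operator norm.
\end{prop}

\begin{proof}
For small $\epsilon$ we have $\re\rho^2\ge c|x-y|^2$. We use a standard fact on pseudo-homogeneous kernels \cite[Chapter 7]{HW}. Let $l$ be odd and let $b(x,y)$ vanish to order $j\ge l-3$ on the diagonal. Then the kernel $b\rho^{-l}$ defines an operator of order $l-j-2$. In order zero it is a principal value, and in order one it is $f\mapsto{\rm p.v.}\int b\rho^{-l}(f(x)-f(y))\,dy$. The required cancellation holds by parity, because $l$ is odd. The norm of the operator from $H^r$ to $H^{r-l+j+2}$, $|r|\le1$, is controlled by a fixed number of derivatives of $b$ and $X$. In particular this applies to $\K$, with $l=3$ and $j=2$.

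Integration by parts in the double layer potential gives the classical formulas
$$
\E\phi=\tfrac12\nabla_\Sigma\phi+\mathcal I\phi,\qquad d(\K\phi)=dX\cdot\mathcal I\phi,
$$
where
$$
\mathcal I\phi(x)=c_0\,{\rm p.v.}\int_\Sp\frac{X(x)-X(y)}{\rho(x,y)^3}\times(d\phi\wedge dX)(y)
$$
and $c_0$ is a numerical constant. The principal value can be taken with respect to discs of $\Sp$, so it commutes with rotations of $\Sp$.

Let $\Omega^\alpha$ be a product of at most $s-1$ infinitesimal rotations. By the Leibniz rule, the components of $\Omega^\alpha\mathcal I\phi$ are sums of terms
$$
{\rm p.v.}\int_\Sp\rho^{-2l-3}\prod_{i=1}^{2l+1}\big(\Omega^{\alpha_i}X_{j_i}(x)-\Omega^{\alpha_i}X_{j_i}(y)\big)\,\big(d\Omega^\beta\phi\wedge d\Omega^\gamma X_j\big)(y),
$$
in which the orders add up to $|\alpha|$. For $\Omega^\alpha d(\K\phi)$ there is one more factor $d\Omega^\delta X(x)$ outside the integral. Select the factor of highest order. The others have order at most $s/2$. If $s_1$ is large, their required derivatives are bounded by the $H^{s-3}$ norms of $\eta$ and $\phi$.

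If the selected factor is the outer one, it is multiplied by a bounded function. Otherwise the term is an operator of order at most one applied to $\Omega^{\alpha_i}X$, $\Omega^\gamma X$ or $\Omega^\beta\phi$. Hence its $L^2$ norm is at most $C\|\eta\|_s\|\phi\|_{s-3}$ or $C\|\phi\|_{|\beta|+1}$. Together with the product estimate for $\nabla_\Sigma\phi$, this proves \eqref{tameE}. For \eqref{tameK}, only the terms with $|\beta|=s-1$ remain. Their sum is $d(\K\Omega^\alpha\phi)$, whose $L^2$ norm is at most $C\|\Omega^\alpha\phi\|_0$.

The intermediate values of $r$ follow by interpolation. A locally bounded, weakly holomorphic family of operators is holomorphic in norm.
\end{proof}

We fix $s_0\ge s_1+3$, large enough for the use of (W3) below. For $a=(\eta,\phi)$ put
$$
\F(a)=\K\phi-P\circ X,\qquad |a|_{\rm hi}=\|\eta\|_s+\|\phi\|_{s-1},\qquad |a|_{\rm lo}=\|\eta\|_{s-3}+\|\phi\|_{s-3}.
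$$
Thus $\F(\eta,\Phi)=0$. By \eqref{tameK}, $\|\F(a)\|_s\le C(1+|a|_{\rm hi})$. Cauchy's inequalities on discs of radii comparable to $1/|b|_{\rm lo}$ and $1/|c|_{\rm lo}$ give
$$
\|d^2\F(a)(b,c)\|_s\le C\big((1+|a|_{\rm hi})|b|_{\rm lo}|c|_{\rm lo}+|b|_{\rm hi}|c|_{\rm lo}+|b|_{\rm lo}|c|_{\rm hi}\big).
$$
Let $a_0,a_1,a_2$ be real, with $\eta_i\ge1/R$ and $|a_i|_{\rm lo}\le R$, and let $b=a_1-a_2$. Taylor's formula yields
\begin{equation}\label{twopoint}
\|\F(a_1)-\F(a_2)-d\F(a_0)b\|_s\le C\max_i|a_i-a_0|_{\rm lo}\,|b|_{\rm hi}+C\big(1+\max_i|a_i|_{\rm hi}\big)|b|_{\rm lo},
\end{equation}
where $C$ depends only on $s$ and $R$.

We next compute $\T=-\p_\eta\F$ at a smooth pair. A variation $h$ of $\eta$ moves $\Sigma$ with velocity $\dot X=-hX/\eta$. Put $\theta=\dot X\cdot\nu$ and $U=\mathcal D[\phi]-P$. Differentiating the jump relations of $U$ at fixed $\phi$ gives
$$
\dot U|_--\dot U|_+=-\dot X\cdot\nabla_\Sigma\phi,\qquad \p_\nu\dot U|_--\p_\nu\dot U|_+=\dv_\Sigma(\theta\nabla_\Sigma\phi).
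$$
These jumps determine $\dot U$ as a sum of layer potentials. Since $\F=\frac12(U|_-+U|_+)$, we obtain
$$
-\T h=\theta\,\p_\nu U+\dot X\cdot\nabla_\Sigma\F-\mathcal S[\dv_\Sigma(\theta\nabla_\Sigma\phi)]-\K[\dot X\cdot\nabla_\Sigma\phi].
$$
So $\T$ has order zero. Its principal symbol depends continuously on $(\eta,\phi)\in H^{s_1}\times H^{s_1}$. At $\phi=\Phi$ this symbol is
\begin{equation}\label{Tsymbol}
\alpha(x)\,p(x,\xi),\qquad \alpha=\frac{X\cdot\nu}{2\eta}>0 .
\end{equation}

\subsection{The response to a ripple}

\begin{prop}\label{prop-ripple}
Let $\eta\in\U$ and $m\ge s_0+2$. Let $\eta_n=\eta+h_n$, where the $h_n$ are smooth and tend to zero weakly in $H^m$. Put $V=\A^mP$ and $V_n=\A_n^mP$. Then
\begin{align}
\Phi_n-\Phi&=\A\T h_n+o(1)&&\text{in }H^{m-1},\label{rPhi}\\
J_n-J&=2\E\A\T h_n+o(1)&&\text{in }H^{m-2},\label{rJ}\\
V_n-V&=\A^m\T h_n+o(1)&&\text{in }L^2.\label{rV}
\end{align}
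If moreover $\|h_n\|_{m+1}=O(n)$, then
\begin{equation}\label{rAV}
\A_nV_n=\A^{m+1}\T h_n+o(n)\quad\text{in }L^2 .
\end{equation}
\end{prop}

\begin{proof}
We have $h_n\to0$ in $H^{m-1}$. By Proposition \ref{prop-tame}, $\A_n\to\A$ in norm from $H^r$ to $H^{r-1}$ for $0\le r\le m-1$. Hence $\Phi_n\to\Phi$ in $H^{m-2}$. Apply \eqref{twopoint} with $a_0=a_2=(\eta,\Phi)$ and $a_1=(\eta_n,\Phi_n)$. For $s=m$ and for $s=m+1$ it gives
$$
\|\K(\Phi_n-\Phi)-\T h_n\|_s\le o(1)\big(1+\|h_n\|_s+\|\Phi_n-\Phi\|_{s-1}\big).
$$
The last term is absorbed because $\K$ is invertible. The case $s=m$ is \eqref{rPhi}. The operators $\E_n$ and $\A_n^{m-1}$ converge in norm from $H^{m-1}$ to $H^{m-2}$ and to $L^2$, respectively. This gives \eqref{rJ} and \eqref{rV}.

Under the additional hypothesis, the case $s=m+1$ gives $\Phi_n=\A\T h_n+o(n)$ in $H^m$. The sequence $\phi_n=\A_n\Phi_n$ is bounded in $H^{m-2}$. By \eqref{tameK} and Cauchy's inequality,
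$$
\|\Phi_n-\K\phi_n\|_m=\|(\K_n-\K)\phi_n\|_m\le o(1)\|\phi_n\|_{m-1}+C .
$$
Therefore $\phi_n=\A^2\T h_n+o(n)$ in $H^{m-1}$. Applying $\A_n^{m-1}$ proves \eqref{rAV}.
\end{proof}

\subsection{The data control the smoothness of the boundary}

By Proposition \ref{prop-tame}, every point of $\U$ is the center of a closed ball $O\subset H^{s_0}$ on which the following hold uniformly. The function $\eta$, the curvatures and $|p|$ are bounded below. The operator $\K:H^{r-1}\to H^r$ is invertible for $0\le r\le s_0$. Inequality \eqref{garding} is valid. We call $O$ a \emph{good ball}. Its smooth elements lie in $\U$, so $\U$ is open.

\begin{prop}\label{prop-regular}
Let $O$ be a good ball and $m>s_0$.
\begin{itemize}
\item[(i)] A set of smooth $\eta\in O$ on which $\mu_2,\mu_4,\dots,\mu_{2m}$ are bounded is bounded in $H^m$.
\item[(ii)] If $\eta\in O$ has the same function $M$ as an element of $\U$, then $\eta$ is smooth.
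\end{itemize}
\end{prop}

\begin{proof}
We first show that, for $s\ge s_0$ and $\eta\in O$,
\begin{equation}\label{bootstrap}
\|\eta\|_s+\|\Phi\|_s\le R\quad\Longrightarrow\quad\|\eta\|_{s+1}\le C(s,R,O).
\end{equation}
The pairs $a=(\eta,\Phi)$ in question form a precompact set for $|\cdot|_{\rm lo}$. Cover it by finitely many open balls of radius $\delta$ with smooth centers $a_0$. For small $\delta$, the symbol of the operator $\T_0$ at each center is bounded below independently of $\delta$. Thus
$$
\|h\|_s\le C_0\|\T_0h\|_s+C_\delta\|h\|_{s-1},
$$
with $C_0$ independent of $\delta$.

Rotate the body through a small angle $t$ about a coordinate axis. The span of the $P_a$ is rotation invariant. So we obtain a solution $a_t=(\eta_t,\Phi_t)$ of $\F=0$ with $\|\eta_t-\eta\|_{s-1}+\|\Phi_t-\Phi\|_{s-1}\le C|t|$. Now \eqref{twopoint}, applied to $a_t$, $a$ and a nearby center, gives
$$
\|\eta_t-\eta\|_s\le C_0C\delta\,\|\eta_t-\eta\|_s+C'_\delta|t| .
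$$
Choose $\delta$ with $C_0C\delta\le\frac12$ and let $t\to0$. This proves \eqref{bootstrap}.

Suppose that $\A^mP$ is bounded in $L^2$. If $\eta$ is bounded in $H^s$ with $s_0\le s\le m-1$, then $\Phi=\K^{m-1}\A^mP$ is bounded in $H^s$ by Proposition \ref{prop-tame}. By \eqref{bootstrap} and induction, $\eta$ is bounded in $H^m$.

In case (i), \eqref{garding} gives $\|\A^jP\|_0^2\le C(\tr\mu_{2j}+C\|\A^{j-1}P\|_0^2)$, so $\A^mP$ is indeed bounded. In case (ii), \eqref{spectral} shows that $\sum\lambda_l^{-2m}|c_l|^2<\infty$ for every $m$. Since $\K1=\frac12$, this means that $\A^mP\in H^{1/2}$ for every $m$.
\end{proof}

\subsection{Generic properties of the field}

In this subsection we are in the dipole case. We use the following standard form of the transversality theorem.

\begin{lem}\label{lem-sard}
Let $T$ be a finite-dimensional manifold. Let $F$ be a $C^1$ map from an open subset of $\X\times T$ to $\R^N$, with $N>\dim T$. For generic $\eta$, there is no $t$ such that $F(\eta,t)=0$ and $\p_\eta F(\eta,t)$ is onto.
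\end{lem}

\begin{proof}
Near such a point $(\eta,t)$, the map $\p_\eta F$ is invertible on a fixed $N$-dimensional space $E$ of variations. On each slice $(\eta+E)\times T$ the zero set is then a $C^1$ manifold of dimension $\dim T$. Its projection to $\eta+E$ is a null set. Hence the zeros in a small closed neighborhood, compact in the $T$ direction, project to a closed nowhere dense set. Countably many neighborhoods suffice.
\end{proof}

\begin{prop}\label{prop-control}
For generic $\eta$, the operator $\K$ is injective and the following holds at every $x\in\Sigma$. The first variations of $(\Phi,\psi)$, under variations $h$ that vanish near $x$, have arbitrary $2$-jets at $x$.
\end{prop}

\begin{proof}
Along the segment from $\eta$ to the constant $1$, the operators $\K$ form an analytic Fredholm family. For the unit ball, $\K$ is invertible and $J=6\,{\rm Id}$. By the analytic Fredholm theorem, the open conditions that $\K$ is injective and $\det J\not\equiv0$ are dense. We assume both.

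\emph{Step 1: duality.} Consider harmonic functions $v^\pm$, with $v^+\to0$ at infinity, such that
\begin{equation}\label{jumps}
v^--v^+=f,\qquad\p_\nu v^-+\p_\nu v^+=g\quad\text{on }\Sigma .
\end{equation}
This amounts to $Lv^-=g-\Lambda_+f$, where $L=\Lambda_--\Lambda_+$. By \eqref{calderon}, $L$ is invertible and has principal symbol $-4|\xi|k$. So \eqref{jumps} is uniquely solvable for all distributions $f,g$, and the solution is smooth up to $\Sigma$ away from their singular supports.

Differentiating \eqref{transmission} shows that the shape derivative $\dot u$ solves \eqref{jumps} with data $-2\theta\p_\nu u^-$ and $2\dv_\Sigma(\theta\nabla_\Sigma u)$. Consequently the variations of the boundary values of $u_a^-$ and $\nabla u_a^-$ are operators of orders one and two in $h$. Their principal symbols are
\begin{equation}\label{variation}
\beta\,(\zeta\cdot\nabla u_a^-)\quad\text{and}\quad |\xi|\,\beta\,(\zeta\cdot\nabla u_a^-)\,\zeta,\qquad\beta=\alpha/k .
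\end{equation}
The same holds for a solution $v$ whose data are supported at $x$, provided that $h$ vanishes near $x$.

Suppose that the assertion fails at $x$. Then there are $\R^3$-valued distributions $(f,g)\neq0$, of order at most two and supported at $x$, with $\langle g,\dot u^-\rangle=\langle f,\p_\nu\dot u^-\rangle$ for all such $h$. Let $v$ solve \eqref{jumps} with these data, and put
$$
W=\sum_{a=1}^3\big(\nabla u_a^-\otimes\nabla v_a^-+\nabla v_a^-\otimes\nabla u_a^-\big).
$$
Green's formula on both sides of $\Sigma$ gives
\begin{align*}
\langle g,\dot u^-\rangle-\langle f,\p_\nu\dot u^-\rangle
&=\langle-2\theta\p_\nu u^-,\p_\nu v^+\rangle+\langle2\dv_\Sigma(\theta\nabla_\Sigma u),v^+\rangle\\
&=-\int_\Sigma\theta\,\big(\tr W-2W(\nu,\nu)\big)\,d\sigma .
\end{align*}
Hence $F_1:=\tr W-2W(\nu,\nu)$ vanishes on $\Sigma\setminus\{x\}$.

\emph{Step 2: a second variation.} Let $F_2$ be the pull-back of $W$ to $\Sp\setminus\{x\}$. The triples $t=(x,f,g)$ form a finite-dimensional manifold. The values of $F_1$ and $F_2$ at a point other than $x$ are smooth in $(\eta,t)$, because they are given by pseudodifferential kernels off the diagonal. Apply Lemma \ref{lem-sard} to all finite lists of their components at points of a countable dense set. For generic $\eta$, for all $t$ and for $i=1,2$, we obtain:
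\begin{center}
if $F_i(\eta,t)\equiv0$, then $\p_\eta F_i(\eta,t)$ has finite rank.
\end{center}
When the rank is finite, the leading oscillatory term of $\p_\eta F_i$ applied to $h=\chi e^{in\varphi}$ must vanish, for any cutoff $\chi$ supported away from $x$. Otherwise the normalized images would converge to zero weakly but not strongly.

By \eqref{variation}, the principal symbol of $\p_\eta F_1$ is
$$
2|\xi|\beta\,W(\zeta,\zeta-2\nu)=-2|\xi|\beta\,W(\zeta,\bar\zeta).
$$
Thus $W(\nu,\nu)+W(e,e)=0$ for every unit tangent vector $e$. Together with $F_1=0$, this gives $W(\nu,\nu)=0$ and $F_2=0$.

Now take any local coordinates $(y_1,y_2)$, and let $\tau=\p_1X$ and $h=\chi e^{iny_2}$. By \eqref{variation}, the variation of $F_2(\p_1,\p_1)=2\sum\p_1u_a\p_1v_a$ is
$$
ne^{iny_2}\Big(2W\big(\p_1(\ch\hspace{0pt}i\beta\zeta),\tau\big)+\chi\beta\,(\zeta\cdot\nabla W)(\tau,\tau)\Big)+O(1).
$$
Choosing $\chi=0\ne\p_1\chi$ at a point gives $W(\nu,\tau)=0$. We conclude that
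\begin{equation}\label{killing}
W=0,\qquad(\p_\nu W)(\tau,\tau)=0\quad\text{on }\Sigma\setminus\{x\},\ \text{ for all tangent }\tau .
\end{equation}

\emph{Step 3: rigidity.} Near a point other than $x$ where $\det J\ne0$, use $u^-$ as coordinates and write $v^-=\tilde v\circ u^-$. Let $e$ be the symmetric part of $\nabla\tilde v$, and let $\tilde\nu$ be the normal to $u^-(\Sigma)$. By \eqref{killing}, on this surface $e=0$ and $\p_ke=\tilde\nu_kE$, where $E\tau$ is parallel to $\tilde\nu$ for every tangent $\tau$. The identity
$$
\p_k\p_j\tilde v_i=\p_ke_{ij}+\p_je_{ik}-\p_ie_{jk}
$$
shows that the tangential derivatives of $\nabla\tilde v$ vanish. So $v^\pm$ and $Au^\pm+b$ have the same Cauchy data on a piece of $\Sigma$, for a constant matrix $A$ and vector $b$. They agree everywhere by unique continuation. The behavior at infinity forces $A=0$ and $b=0$. Hence $f=g=0$, a contradiction.
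\end{proof}

\begin{prop}\label{prop-generic}
A generic $\eta$ belongs to $\U$ and has the following properties.
\begin{itemize}
\item[(i)] The component $p_3:Z\to\C$ vanishes transversally, on a nonempty curve $\Gamma$. The map $\Pi|_\Gamma$ is an immersion, and $\det J$ has finitely many zeros on $\Gamma$.
\item[(ii)] The function $u^+$ has no harmonic continuation across any point of $\Sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Consider three equations on the $2$-jets of $(\Phi,\psi)$, with coefficients depending on the jet of $\eta$. By Proposition \ref{prop-control} and Lemma \ref{lem-sard} with $T=\Sp$, they generically have no common solution at which their differentials in the jets of $(\Phi,\psi)$ are independent.

In particular, $d\psi_3$ and $d\Phi_3$ do not vanish on $\{\psi_3=0\}$. This set is nonempty because $\int\psi_3\,d\sigma=0$. The first assertion of (i) follows.

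Near this set, let $e$ be a unit tangent field orthogonal to $\nabla_\Sigma\Phi_3$. Let $Y$ be the $2\times2$ matrix with rows $(\psi_a,\,e\cdot\nabla_\Sigma\Phi_a)$, $a=1,2$. On $\Gamma$ we have
$$
(p_1,p_2)^t=Y(1,\pm i)^t,\qquad \Pi=YY^t/|Y|^2,\qquad|\det J|=|\nabla_\Sigma\Phi_3|\,|\det Y|,
$$
where the zero third row and column of $\Pi$ are omitted. Let a dot denote differentiation along the level curves of $\psi_3$. When the jets of $(\Phi_3,\psi_3)$ are fixed, $(Y,\dot Y)$ is a surjective linear function of the remaining jets. For $Y\neq0$, the differential of $Y\mapsto YY^t/|Y|^2$ has the same rank as $Y$. So each of the following conditions, together with $\psi_3=0$, contains three independent equations:
\begin{itemize}
\item $Y=0$;
\item $Y$ has rank one and the derivative of $\det Y$ along the curve vanishes;
\item $Y$ has rank one and $\dot\Pi=0$;
\item $Y$ has rank two and $\dot\Pi=0$.
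\end{itemize}
Excluding them proves (i) and shows that $\eta\in\U$.

For (ii), fix a ball $B\subset\R^3$ with rational center and radius, and an integer $N$. Consider the $\eta\in\U$ such that $\Sigma$ meets the closed concentric ball of half the radius, and $u^+$ extends harmonically to $B$ with bound $N$. This set is closed in $\U$, by normal families. Suppose that it has an interior point $\eta$. For large $m$ it then contains $\eta_n=\eta+n^{-m}\re e_n$ for all large $n$, where $e_n$ is a wave packet based at $x_0\in\Sigma\cap B$. Near $x_0$, the function $\Phi_n$ is the composition of $X_n$ with a bounded harmonic function. It is therefore bounded in $H^m$ there, and converges in $H^{m-1}$. This contradicts \eqref{rPhi} and \eqref{packet}, since $p\ne0$.
\end{proof}

\section{The inverse problem}\label{sec-inverse}

\begin{thm}\label{thm-main}
In the dipole case there is a residual set $\mathcal G\subset\X$ with the following property. If $\eta,\eta'\in\mathcal G$ and $M(\cdot,D_\eta)=M(\cdot,D_{\eta'})$, then $D_{\eta'}=\pm D_\eta+b$ for some $b\in\R^3$.
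\end{thm}

Translations and the map $x\mapsto-x$ preserve the first order polarization tensor, so this ambiguity cannot be removed. For the second theorem we need a condition on the competing body.

\begin{cond}\label{cond}
In the quadrupole case, $\K$ is injective and $J(x)$ is injective for all $x$. Moreover, $z\mapsto\spn_\R(\re p,\im p)$ embeds $Z/(\xi\sim-\xi)$ in the Grassmannian of planes of $\R^8$.
\end{cond}

This condition is open. For the unit ball, $u^-$ is an invertible linear image of $P$. Up to a linear isomorphism of $\R^8$, the plane is then
$$
\{(v,\ \text{trace-free part of }x\otimes v+v\otimes x):\ v\in\spn(x,\xi)\}.
$$
From it, $x$ and the line of $\xi$ are recovered smoothly. So Condition \ref{cond} holds for all bodies close to the ball.

\begin{thm}\label{thm-quad}
In the quadrupole case, a generic $\eta\in\X$ has the following property. If $\eta'\in\X$ satisfies Condition \ref{cond} and $M(\cdot,D_\eta)=M(\cdot,D_{\eta'})$, then $\eta'=\eta$.
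\end{thm}

\subsection{Imitation of a ripple}

\begin{lem}\label{lem-baire}
Let $\B\subset\U\times\U$ be a set of pairs $\eta\sim\eta'$ that is locally closed for the topology induced by $H^{s_0}\times H^{s_0}$. Suppose that its projection on the first factor is not meager. Then there are $\eta\in\U$ and $m\ge s_0+2$ with the following property.

Let $\eta_n$ be smooth and tend to $\eta$ weakly in $H^m$. Along a subsequence, there are $\eta_n'$ tending weakly in $H^m$ to some $\eta'$, with $(\eta_n,\eta_n')\in\B$ and $(\eta,\eta')\in\B$.
\end{lem}

\begin{proof}
Cover $\B$ by countably many relatively closed sets $\B_i=\B\cap(O_i\times O_i')$, where $O_i$ and $O_i'$ are good balls. Suppose that $(\eta_n,\eta'_n)\in\B_i$ and that $\eta_n$ tends to a smooth $\eta$ weakly in $H^m$, with $m\ge s_0+2$. By \eqref{rV}, the moments $\mu_2,\mu_4,\dots,\mu_{2m}$ of $\eta_n$ are bounded. They are also the moments of $\eta_n'$. By Proposition \ref{prop-regular}(i), a subsequence of $\eta'_n$ converges weakly in $H^m$ to some $\eta'\in O'_i$. By continuity, $\eta'$ has the same function $M$ as $\eta$. It is smooth by Proposition \ref{prop-regular}(ii), so $(\eta,\eta')\in\B_i$.

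In particular the projection of each $\B_i$ is closed in $\X$. One of them has an interior point $\eta$. It contains all smooth functions close to $\eta$ in $H^{m-1}$, for some $m\ge s_0+2$. The first paragraph now gives the conclusion.
\end{proof}

We apply Lemma \ref{lem-baire} to
\begin{equation}\label{test}
\eta_n=\eta+n^{-m}\re e_n,
\end{equation}
where $e_n$ is a wave packet at $z_0=(x_0,\xi_0)$, normalized by $k(x_0,\xi_0)=1$. Put $p_0=p(z_0)$.

\begin{prop}\label{prop-imitate}
Let $\eta,\eta'\in\U$ and $m\ge s_0+2$, and let $\eta_n$ be given by \eqref{test}. Suppose that the $\eta_n'$ are smooth, that $\eta_n'\sim\eta_n$, and that $\eta'_n\to\eta'$ weakly in $H^m$. Then:
\begin{itemize}
\item[(i)] $\Pi(z_0)\in\mathcal C(\eta')$;
\item[(ii)] every derivative of $J_n'$ of order $m-2$ satisfies
$$
\WF(\p^{m-2}J'_n)\subset\{(x',\xi'):\ k'(x',\xi')=1,\ \ p'(x',\xi')\in\spn_\C(p_0,\bar p_0)\}.
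$$
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{rV}, \eqref{packet} and \eqref{Tsymbol},
$$
V_n-V=\alpha(x_0)\re(p_0e_n)+o(1),\qquad V'_n-V'=\mathcal Lf_n+o(1).
$$
Here $f_n=\A'^m(\eta_n'-\eta')$ tends to zero weakly in $L^2$, and $\mathcal L=\A'^m\T'\K'^m$ has order zero and principal symbol $\alpha'p'$. The forms $\bb_n$ and $\bb'_n$ converge in norm on $L^2$. The moments $\mu_{2m}$ agree for $\eta_n$ and $\eta_n'$, and also for $\eta$ and $\eta'$. Subtracting, we find
\begin{equation}\label{gram}
\lim\bb'(\mathcal Lf_n,\mathcal Lf_n)=\lim\bb(V_n-V,V_n-V)=c\,\Pi(z_0),\qquad c>0 .
\end{equation}
If (i) failed, there would be a symmetric matrix $Q$ with $\tr(Q\Pi')>0$ on $Z$ and $\tr(Q\Pi(z_0))<0$. G\aa rding's inequality would give $\liminf\tr(Q\,\bb'(\mathcal Lf_n,\mathcal Lf_n))\ge0$, contrary to \eqref{gram}.

Let $w\in\R^q$ satisfy $w\cdot p_0=0$. By \eqref{gram} and \eqref{garding}, $w\cdot\mathcal Lf_n\to0$. By (W2), $w\cdot p'=0$ on $\WF(f_n)$. Hence $p'\in\spn_\C(p_0,\bar p_0)$ there.

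Next put $Y_n=(n^{-1}\A_n-1)V_n$, and define $Y_n'$ in the same way. Since $k(x_0,\xi_0)=1$, formulas \eqref{rV} and \eqref{rAV} give $Y_n\to-V$ in $L^2$. By \eqref{moments},
$$
\bb'_n(Y'_n,Y'_n)=(n^{-2}\mu_{2m+2}-2n^{-1}\mu_{2m+1}+\mu_{2m})(\eta_n)=\bb_n(Y_n,Y_n).
$$
This tends to $\mu_{2m}(\eta)=\bb'(V',V')$. Also $Y'_n\to-V'$ in $H^{-1}$. By \eqref{garding}, $Y'_n$ is bounded in $L^2$ and so converges weakly. Then $\bb'_n(Y'_n+V',Y'_n+V')\to0$, and the convergence is strong.

It follows that $\|V'_n\|_1=O(n)$. Since $\A_n'\to\A'$ in norm from $H^1$ to $L^2$, we get $(n^{-1}\A'-1)(V'_n-V')\to0$. By (W2), $k'=1$ on $\WF(V_n'-V')=\WF(f_n)$. Finally, \eqref{rJ} shows that $\p^{m-2}J_n'$ is an operator of order zero applied to $f_n$, plus a convergent sequence.
\end{proof}

\begin{prop}\label{prop-hull}
For generic $\eta$, every $\eta'\in\U$ with $\eta'\sim\eta$ satisfies $\mathcal C(\eta)\subset\mathcal C(\eta')$.
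\end{prop}

\begin{proof}
Fix $z_0\in Z$. The equivalent pairs with $\Pi(z_0)\notin\mathcal C(\eta')$ form a locally closed set. Its projection is meager by Lemma \ref{lem-baire} and Proposition \ref{prop-imitate}(i). Let $z_0$ range over a countable dense set.
\end{proof}

\subsection{From polarizations to a piece of the boundary}

\begin{definition}
We say that $\eta,\eta'\in\U$ \emph{share a sheet} if there are nonempty open sets $U,U'\subset Z$ on which $[p]$ and $[p']$ are embeddings with the same image, and over which $J$ and $J'$ are injective.
\end{definition}

\begin{lem}\label{lem-sheet}
In the dipole case, suppose that $\eta,\eta'\in\U$ satisfy Proposition \ref{prop-generic}(i) and that $\mathcal C(\eta)=\mathcal C(\eta')$. Then they share a sheet.
\end{lem}

\begin{proof}
For $w\in\R^3$ near $(0,0,1)$, the set $\Gamma_w=\{w\cdot p=0\}$ is a compact curve depending smoothly on $w$. The face of $\mathcal C(\eta)$ on which $w^t\Pi w=0$ is the convex hull of $\Pi(\Gamma_w)$. So, for all symmetric $Q$,
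\begin{equation}\label{support}
\max_{\Gamma_w}\tr(Q\Pi)=\max_{\Gamma'_w}\tr(Q\Pi').
\end{equation}
The maps $\Pi|_\Gamma$ and $\Pi'|_{\Gamma'}$ are immersions. By Sard's theorem, there is $Q_0$ such that both functions in \eqref{support} are Morse at $w=(0,0,1)$, with no critical point at a zero of $\det J$ or $\det J'$. Their critical points continue to finitely many smooth branches $z_i(w,Q)$ and $z'_j(w,Q)$.

Each branch is a submersion into $Z$ near the base parameter. Indeed, varying $Q$ moves $z_i$ along $\Gamma$, because $\dot\Pi\ne0$. Varying $w$ gives $dp_3(\delta z_i)=-\delta w\cdot p$. This is an arbitrary complex number, because $\re p$ and $\im p$ are independent. Moreover, $[p]$ is an immersion at $z_i$. A vector in the kernel of $d[p]$ is tangent to $\Gamma$, and so is zero because $\dot\Pi\neq0$.

By \eqref{support}, finitely many closed sets $\{\tr(Q\Pi(z_i))=\tr(Q\Pi'(z'_j))\}$ cover a neighborhood of the base parameter. One of them has nonempty interior. Differentiating there in $Q$ gives $\Pi(z_i)=\Pi'(z_j')$. After shrinking the open set, and replacing $\xi'$ by $-\xi'$ if necessary, we have $[p(z_i)]=[p'(z'_j)]$. The images of a small parameter ball under $z_i$ and $z_j'$ are the required sets.
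\end{proof}

\begin{lem}\label{lem-similar}
Let $f$ be a diffeomorphism between connected open pieces of $\Sigma$ and $\Sigma'$ with $k'(f(x),\xi')=k(x,df^*\xi')$. Then $f(x)=rRx+b$ and $\nu'\circ f=R\nu$, with constants $r>0$, $R\in O(3)$ and $b\in\R^3$.
\end{lem}

\begin{proof}
By \eqref{symbol}, $k^2$ is a rational function of $\xi$ whose poles are the two complex null lines of the metric. So $df=r(x)O(x)$, with $r>0$ and $O$ an isometry of tangent planes. Comparing numerators, the Weingarten maps satisfy $S'=r^{-1}OSO^{-1}$, that is, $d(\nu'\circ f)=O\,d\nu$. Thus $\nu'\circ f\circ\nu^{-1}$ is a local isometry of the unit sphere, and equals some $R\in O(3)$. It follows that $df=r(x)R\,dx$. Applying $d$ gives $dr\wedge dx=0$, so $r$ is constant.
\end{proof}

\begin{prop}\label{prop-local}
For generic $\eta$ the following holds. Let $\eta'\in\U$ share a sheet with $\eta$, and let $\eta'\sim\eta$. Then there are a similarity $f(x)=rRx+b$ and a constant $\gamma\ne0$ such that $u'^+\circ f-\gamma u^+$ is constant outside $\overline D\cup f^{-1}(\overline{D'})$.
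\end{prop}

\begin{proof}
\emph{Step 1: a countable decomposition.} Take real coordinates $(y,\tilde y)\in\R^3\times\R^{2q-5}$ on $\C\mathbb P^{q-1}$, open sets $U,U'\subset Z$, and a ball $B\subset\R^3$. We require that $J$ be injective over $\overline U$, and that $y\circ[p]$ be an embedding of $\overline U$ with $\overline B\subset y\circ[p](U)$. We require the same of $\eta'$ and $U'$. These conditions are open in $H^{s_0}\times H^{s_0}$.

Let $z:B\to U$ be the inverse of $y\circ[p]$, let $x(y)$ be the base point of $z(y)$, and let $g=\tilde y\circ[p]\circ z$. Define $z'$, $x'$ and $g'$ likewise. The maps $x$ and $x'$ are submersions. If a sheet is shared, then $g=g'$ on $B$ for one choice of the above data from a fixed countable family. We fix such a choice.

For $y\in B$ and a nonzero covector $\xi$ at $x(y)$, consider the property:
\begin{equation}\label{match}
\begin{gathered}
\text{there is a covector $\xi'$ at $x'(y)$ with }\ dx'^*\xi'=dx^*\xi,\\
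k'(x',\xi')=k(x,\xi)\quad\text{and}\quad p'(x',\xi')\in\spn_\C\big(p(x,\xi),\overline{p(x,\xi)}\big).
\end{gathered}
\end{equation}
It is homogeneous in $\xi$ and closed in $(\eta,\eta',y,\xi)$. We claim that, for generic $\eta$, it holds for all $(y,\xi)$ whenever $\eta'\sim\eta$ and $g=g'$.

\emph{Step 2: ripples move the sheet.} Fix $y$, and let $\zeta_y$ be the null vector at $z(y)$. A real variation $\delta J$ changes $p$ by $\delta J\zeta_y$. Let $\Theta_y(\delta J)$ be the value of $d\tilde y-dg\,dy$ on the resulting tangent vector of $\C\mathbb P^{q-1}$. Extend $\Theta_y$ linearly to complex matrices. Call $(y,\xi)$ \emph{sensitive} if $\Theta_y(J\zeta\otimes\zeta)\ne0$, where $\zeta=\nu+i\xi/|\xi|$.

As $\xi$ varies, the real and imaginary parts of $\zeta\otimes\zeta$ span the five-dimensional space of trace-free symmetric matrices $S$. The relation $S\zeta_y\in\C\zeta_y$ means that $S$ is scalar on the plane spanned by $\re\zeta_y$ and $\im\zeta_y$. Such $S$ form a line. Since $J$ is injective, the variations $\delta J=JS$ therefore give a four-dimensional space of tangent vectors. It is not tangent to the three-dimensional sheet. By analyticity in $\xi$, the sensitive pairs form a dense open set.

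\emph{Step 3: proof of the claim.} If \eqref{match} fails somewhere, it fails at a sensitive $(y_0,\xi_0)$ that has rational coordinates in fixed charts. Fix these coordinates. Let $\B$ be the set of equivalent pairs for which $g=g'$, the point $(y_0,\xi_0)$ is sensitive, and \eqref{match} fails there. It is locally closed. Suppose that its projection is not meager. Take $\eta$ and $m$ from Lemma \ref{lem-baire}, rescale $\xi_0$ so that $k(x(y_0),\xi_0)=1$, and use the sequence \eqref{test} at this point. We obtain $(\eta_n,\eta'_n)\in\B$ converging weakly to $(\eta,\eta')\in\B$. In particular $g_n=g_n'$.

Put $j=m-2$. The sequence $J_n$ converges in $H^{j-1}$, and $\zeta_n$ converges in $H^j$. Differentiate $j$ times the identity $g_n(y\circ[p_n])=\tilde y\circ[p_n]$. Every term without a derivative of $J_n$ of order $j$ converges in $L^2$, since all but at most one of its factors converge uniformly. So, for a constant vector $v\in\R^3$ and in local coordinates on $\Sp$,
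\begin{equation}\label{chain}
\p_v^jg_n(y)=\Theta_y\big(d^jJ_n(x_n(y))(dx\,v,\dots,dx\,v)\big)+\text{a convergent sequence}.
\end{equation}
The same formula holds for $g_n'$.

By \eqref{rJ} and \eqref{packet}, we have $d^j(J_n-J)=\re\big(c\,(p_0\otimes\zeta_0)\,\xi_0^{\otimes j}e_n\big)+o(1)$ with $c\ne0$. Choose $v$ with $\xi_0(dx\,v)\ne0$ at $y_0$. Sensitivity, \eqref{chain} and (W3) show that
$$
(y_0,dx^*\xi_0)\in\WF(\p_v^jg_n)=\WF(\p_v^jg_n').
$$
Now apply \eqref{chain} to $g_n'$, and use (W3) and Proposition \ref{prop-imitate}(ii). They show that \eqref{match} holds at $(y_0,\xi_0)$ for the pair $(\eta,\eta')$. This contradicts $(\eta,\eta')\in\B$ and proves the claim.

\emph{Step 4: Cauchy data.} By \eqref{match}, $dx$ and $dx'$ have the same kernel. After shrinking $B$, we have $x'=f\circ x$ for a diffeomorphism $f$. By \eqref{match} and Lemma \ref{lem-similar}, $f(x)=rRx+b$ and $\nu'\circ f=R\nu$.

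The last condition in \eqref{match} gives $(J'\circ f)R=JT$. Here $T(x)$ is an invertible real $3\times3$ matrix that preserves every plane containing $\nu$. Because the sheet is shared, $T^{-1}\zeta_y$ is a null vector for all $y$ with $x(y)=x$. These $\zeta_y$ form an arc of the null conic, so $T$ is a multiple of an orthogonal matrix. Therefore $T$ is a scalar $t(x)\ne0$ on the tangent plane, and $T\nu=\pm t\nu$. We get $d(\Phi'\circ f)=rt\,d\Phi$. Since $d\Phi$ has rank two, $t$ is constant. Put $\gamma=rt$.

Up to an additive constant, $\tilde u=\gamma^{-1}u'\circ f$ has the same trace as $u$ on a piece of $\Sigma$, and $\p_\nu\tilde u^-=\pm\p_\nu u^-$ there. With the minus sign, $\tilde u^-$ would continue $u^+$ harmonically across $\Sigma$. Proposition \ref{prop-generic}(ii) excludes this for generic $\eta$. So $\tilde u^+$ and $u^+$ have the same Cauchy data on that piece. The convex domains $D$ and $f^{-1}(D')$ overlap, so the exterior of their union is connected. Unique continuation completes the proof.
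\end{proof}

\subsection{Shape recovery}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\mathcal G$ be a residual set on which Propositions \ref{prop-generic}, \ref{prop-hull} and \ref{prop-local} hold. Let $\eta,\eta'\in\mathcal G$ with $\eta\sim\eta'$. Proposition \ref{prop-hull}, used in both directions, gives $\mathcal C(\eta)=\mathcal C(\eta')$. By Lemma \ref{lem-sheet}, the two bodies share a sheet.

Let $f$ and $\gamma$ be as in Proposition \ref{prop-local}, and put $\tilde D=f^{-1}(D')$. If a point of $\p D$ lay outside the closure of $\tilde D$, then $u^+$ would continue across it. So $D\subset\tilde D$, by Proposition \ref{prop-generic}(ii) and convexity. The same argument for $u'^+$ gives $\tilde D\subset D$. Thus $D'=f(D)$. The volumes agree by \eqref{spectral}, so $r=1$. The behavior at infinity in \eqref{transmission} gives $R=\gamma\,{\rm Id}$, so $R=\pm{\rm Id}$.
\end{proof}

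\begin{proof}[Proof of Theorem \ref{thm-quad}]
The first three components of $\Phi$, $u$ and $p$ are those of the dipole case. Let $\eta$ satisfy Proposition \ref{prop-generic}, and Propositions \ref{prop-hull} and \ref{prop-local} with $q=8$. As in the proof of Lemma \ref{lem-sheet}, $J$ is injective and $[p]$ is an embedding on a neighborhood $U$ of some point of $\Gamma$.

For $z\in U$, the rank two matrix $\Pi(z)$ is a convex combination of matrices $\Pi'(z')$. These are nonnegative and have rank two, so they all have the same range as $\Pi(z)$. By Condition \ref{cond}, only one pair $(x',\pm\xi')$ occurs. Thus $\Pi(z)=\Pi'(z')$, and $[p](U)\subset[p'](Z)$. Condition \ref{cond} also makes $[p']$ an embedding. Both manifolds have dimension three, so the bodies share a sheet.

Proposition \ref{prop-local} and \eqref{transmission} show that $P(rRx+b)-\gamma P(x)$ is constant. The linear components give $rR=\gamma\,{\rm Id}$. The quadratic ones then give $\gamma=1$ and $b=0$. So $f$ is the identity, and $D\subset D'$ as in the previous proof. Since $|D|=|D'|$, we have $D=D'$.
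\end{proof}

\section{Conclusion}

In the quasi-static model, the dipole response of a convex particle, resolved in frequency and polarization, separates generic shapes. Its fine details are thus already encoded in the leading term of its far field. With the quadrupole response, a generic particle is distinguished from every particle that satisfies Condition \ref{cond}.

The following questions are not settled here: (i) whether the dipole response distinguishes a generic particle from \emph{all} others; (ii) whether there is a stability estimate or an algorithm, neither of which a category argument provides; (iii) what happens for non-convex and for planar particles, where the NP operator is not elliptic; and (iv) whether the results persist for the full Maxwell equations.

\end{document}
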